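# Equidimensionality of Lagrangian fibrations without a Kähler metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsushita proved that every fibre of a proper Lagrangian fibration of a Kähler manifold is Lagrangian. We replace the Kähler hypothesis on the total space, which may be singular and non-compact, by either of two weaker conditions. A given fibre is Lagrangian if its own irreducible components are in Fujiki's class $\mathcal C$. All fibres are Lagrangian if the smooth fibres admit a flat real polarization. An example shows that the conclusion can fail when neither condition holds. For the first criterion we prove Kollár's torsion-freeness theorem under a hypothesis on a single reduced fibre.

## 1. Introduction

A *symplectic space* is a connected normal complex space $X$ of dimension $2n$ with a closed nondegenerate holomorphic 2-form $\sigma$ on $X_{\rm reg}$ that extends holomorphically to a resolution. Its singularities are rational and Gorenstein [Be].

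A *Lagrangian fibration* is a proper surjective map $f:X\to B$ onto a normal space of dimension $n$, with connected fibres, such that $\sigma$ vanishes on the general fibre. By Stein factorization, connectedness is no restriction. An irreducible subvariety $V\subset X$ is *Lagrangian* if $\dim V=n$, $V\not\subset X_{\rm sing}$, and $\sigma$ vanishes on $V_{\rm reg}\cap X_{\rm reg}$. None of these definitions includes a Kähler condition.

### Known results

Matsushita [Ma] proved that every component of every fibre is Lagrangian when $X$ is a Kähler manifold. Schwald [Sw] extended this to projective symplectic varieties, and Kamenova–Lehn [KL, Theorem 2.8] treated primitive symplectic varieties, which are compact and Kähler. De Cataldo–Kim–Schnell [dCKS, Proposition 114] proved equidimensionality for Kähler symplectic spaces, possibly singular and non-compact, over a smooth base.

All these results assume that $X$ is Kähler. Matsushita's proof uses this through the torsion-freeness of higher direct images of the canonical sheaf. That theorem is due to Kollár [Ko86] for projective morphisms and to Saito [Sa90] and Takegoshi [Ta] for Kähler morphisms. Later extensions such as [Fn] retain a Kähler hypothesis on the morphism.

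### New results

An irreducible compact complex space is in *class $\mathcal C$* if it is a holomorphic image of a compact Kähler manifold. Every Lagrangian fibration is a smooth family of complex tori over a dense Zariski-open subset of its base (Lemma 1).

**Theorem A.** *Let $f:X\to B$ be a Lagrangian fibration of a symplectic space, and let $b\in B$. Assume **one** of the following.*

*(i) Every irreducible component of the reduced fibre $f^{-1}(b)$ is in class $\mathcal C$.*

*(ii) Over some dense Zariski-open subset of $B$, the real variation of Hodge structure $R^1f_*\mathbb R$ is polarizable.*

*Then every irreducible component of $f^{-1}(b)$ is Lagrangian. In particular, $f$ is equidimensional over a neighbourhood of $b$, and flat there if $B$ is smooth at $b$.*

If $X$ is Kähler, both conditions hold at every point, so each half of Theorem A contains the equidimensionality theorems above. Condition (i) says nothing about other fibres, or about how the components are glued. It can hold when no neighbourhood of the fibre is bimeromorphic to a Kähler manifold (§5.2). Condition (ii) says nothing about singular fibres. It holds, for example, if $f^{-1}(U)$ is Kähler for one dense Zariski-open $U\subset B$.

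Case (i) follows from a result that does not involve symplectic geometry. We write $K_Y$ for the canonical sheaf.

**Theorem B.** *Let $g:Y\to B$ be a proper holomorphic map from a complex manifold to a complex space. Suppose that the irreducible components of one reduced fibre $g^{-1}(b)$ are in class $\mathcal C$. Let $h\in\mathcal O_{B,b}$ be such that $h\circ g$ does not vanish identically near any point of that fibre. Then multiplication by $h$ is injective on $(R^ig_*K_Y)_b$ for all $i$.*

*In particular, these stalks are torsion-free if $Y$ is connected, $g$ is surjective and $B$ is normal.*

Some hypothesis is needed in both theorems.

**Theorem C.** *For every $n\ge2$ there is a Lagrangian fibration $f:X\to B$ of a symplectic manifold of dimension $2n$ with a fibre of dimension $n+1$. Moreover, $R^1f_*K_X$ has torsion.*

The base in Theorem C is singular. We do not know whether such an example exists with smooth base.

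## 2. Preliminaries

Our statements are local on $B$, and we shrink $B$ around $b$ when necessary. Resolutions can therefore be taken to be projective.

We use two properties of class $\mathcal C$ [Fu, Va]. An irreducible compact space with a projective (for instance, finite) morphism to a space in $\mathcal C$ is in $\mathcal C$. Every space in $\mathcal C$ has a Kähler resolution.

Since $X$ has rational singularities, $\sigma$ has a pull-back $\sigma_T$ to every manifold $T$ mapping to $X$, even if the image lies in $X_{\rm sing}$. This pull-back is compatible with composition and is the usual one over $X_{\rm reg}$ [KS].

Let $\rho:\tilde X\to X$ be the functorial resolution, and put $\tilde\sigma=\sigma_{\tilde X}$. If $u$ is a local holomorphic function on $X$, its Hamiltonian vector field extends to a derivation of $\mathcal O_X$ by normality. The local flow of this derivation lifts to $\tilde X$ by functoriality (see [GKK, §4]). We obtain a holomorphic vector field $\xi_u$ on $\tilde X$ with $\iota_{\xi_u}\tilde\sigma=d(u\circ\rho)$. Hence
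$$\ker\tilde\sigma_y\subset\ker d\rho_y\qquad\text{for all }y\in\tilde X.\tag{1}$$

**Lemma 1.** *There is a dense Zariski-open $B^\circ\subset B_{\rm reg}$ over which $X$ is smooth and $f$ is a smooth family of complex tori.*

*Proof.* Work over the part of $B_{\rm reg}$ where $f\rho$ is smooth, with local coordinates $z_1,\dots,z_n$. The fields $\xi_{z_j}$ are pointwise independent because the $dz_j$ are. They are tangent to the fibres and commute, since the general fibre is Lagrangian. So the fibres of $f\rho$ are tori, on which the flows act transitively.

The flows preserve the nowhere dense set $\rho^{-1}(X_{\rm sing})$. Over this part of $B$, that set is therefore a union of fibres. Remove its image. ∎

**Lemma 2.** *Let $V$ be a component of a fibre of $f$. If a connected compact manifold $T$ maps onto $V$ and $\sigma_T=0$, then $V$ is Lagrangian.*

*Proof.* The map $T\to V$ is generically submersive, so $\sigma_{V_{\rm reg}}=0$. Let $T'$ be any component of $\rho^{-1}(V)$ that maps onto $V$, and let $y\in T'$ be general. By functoriality, $T_yT'$ is isotropic for $\tilde\sigma$. Its image in $T_y\tilde X/\ker\tilde\sigma_y$ therefore has dimension at most $\frac12\operatorname{rank}\tilde\sigma_y\le n$.

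By (1), this image surjects onto $T_{\rho(y)}V$, which has dimension at least $\dim X-\dim B=n$. It follows that $\ker\tilde\sigma_y=0$ and $\dim T'=\dim V=n$.

Thus $\rho$ is finite over a general point of $V$. By Zariski's main theorem it is an isomorphism there, so $V\not\subset X_{\rm sing}$. ∎

## 3. Torsion-freeness from one fibre

We follow the principle of Kollár and Esnault–Viehweg that injectivity theorems come from surjections of topological onto coherent cohomology, applied to cyclic covers [EV; Ko95, Chapter 9]. For the classical use of such surjections in families, see [DJ]. Here we filter $K_Y$ so that Hodge theory is needed only on compact divisors inside the given fibre.

### 3.1. A surjectivity lemma

Let $\varphi$ be a holomorphic function with normal crossing divisor on a manifold $Y$. Put $A=\frac1N\operatorname{div}\varphi$, where $N$ is a positive integer. Let $U$ be the complement of the support of $A-\lfloor A\rfloor$.

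Define a subsheaf $W\subset\mathcal O_Y(\lfloor A\rfloor)$ as follows. On $U$ it is the rank one local system spanned by the branches of $\varphi^{-1/N}$. It is extended by zero outside $U$.

**Lemma 3.** *Let $S$ be a compact reduced simple normal crossing divisor made up of components of $A$ with integral coefficients. If the components of $S$ are in class $\mathcal C$, then*
$$H^j(S,W|_S)\longrightarrow H^j(S,\mathcal O_S(\lfloor A\rfloor))$$
*is surjective for every $j$.*

*Proof.* Let $p:Y'\to Y$ be the normalization of $\{w^N=\varphi\}$, with its $\mu_N$-action, and put $S'=S\times_YY'$. For the character of $w$, the eigensheaves of $p_*\mathbb C\subset p_*\mathcal O_{Y'}$ are $W\cdot w\subset\mathcal O_Y(\lfloor A\rfloor)\cdot w$. It therefore suffices to show that $H^j(S',\mathbb C)\to H^j(S',\mathcal O_{S'})$ is surjective.

Locally $S=\{x_1\cdots x_r=0\}$, and $\varphi$ is an $N$-th power times a monomial in the other coordinates. So $Y'$ is locally the product of the polydisc in $x_1,\dots,x_r$ with a space having quotient singularities. In particular $S'$ is reduced. The preimages $S'_I$ of the intersections of components of $S$ are compact orbifolds whose components are in $\mathcal C$. The Mayer–Vietoris complexes of the $S'_I$ resolve both $\mathbb C_{S'}$ and $\mathcal O_{S'}$.

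On such an orbifold, holomorphic forms are closed, and the antiholomorphic $q$-forms map isomorphically onto $H^q(\mathcal O)$. Indeed, both statements hold on a Kähler resolution, and resolving quotient singularities changes neither $H^q(\mathcal O)$ nor the space of holomorphic forms [St77].

Consider the double complex
$$P^{a,q}=\bigoplus_{|I|=a+1}\{\text{antiholomorphic $q$-forms on }S'_I\},$$
with the alternating sum of restrictions in the first direction and zero differential in the second. It maps to the double complex of smooth forms on the $S'_I$, which computes $H^*(S',\mathbb C)$. That complex projects onto the double complex of $(0,q)$-forms, which computes $H^*(S',\mathcal O_{S'})$.

For each fixed $a$ the composite is a quasi-isomorphism. Hence it is a quasi-isomorphism of total complexes, and the second map is surjective on cohomology. ∎

### 3.2. Proof of Theorem B

We may assume that $h\in\mathfrak m_b$ and that $Y$ has pure dimension $m$. Blowing up smooth centres changes neither $R^ig_*K_Y$ nor the hypothesis. So we may assume that $\mathfrak m_b\mathcal O_Y=\mathcal O_Y(-Z)$ for a divisor $Z$, and that $D=\operatorname{div}(h\circ g)$ has simple normal crossing support with finitely many components.

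The fibre $F=\operatorname{Supp}Z$ is contained in $\operatorname{Supp}D$. For a sheaf $\mathcal G$ on $Y$, write
$$H^i(\mathcal G)=(R^ig_*\mathcal G)_b=H^i(F,\mathcal G|_F),$$
where the restriction is topological.

Fix a rational $\varepsilon>0$ with $\lfloor\varepsilon D\rfloor=0$. For $t\ge0$ set
$$\mathcal K_t=K_Y(-\lfloor tZ+\varepsilon D\rfloor).$$
This is a decreasing filtration of $\mathcal K_0=K_Y$. It jumps at rational numbers $0<t_1<t_2<\cdots$ tending to infinity. Put $t_0=0$. We write $K_Y(*D)$ for the sheaf of $m$-forms with poles of any order along $D$.

**Claim.** *If $\alpha\in H^i(\mathcal K_{t_{r-1}})$ maps to zero in $H^i(K_Y(*D))$, then $\alpha$ comes from $H^i(\mathcal K_{t_r})$.*

Put $t=t_r$. Let $S$ be the union of the components of $F$ whose coefficient in $tZ+\varepsilon D$ is an integer. Then $\mathcal K_{t_{r-1}}=\mathcal K_t(S)$.

Choose an integer $k>t$ and general linear combinations $u_1,\dots,u_k$ of generators of $\mathfrak m_b$. Write $\operatorname{div}(u_j\circ g)=Z+H_j$. The generators of $\mathfrak m_b$ generate $\mathcal O_Y(-Z)$. By Bertini's theorem, $D_{\rm red}+\sum H_j$ is therefore a reduced normal crossing divisor near $F$. Set
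$$A=tZ+\varepsilon D+\frac tk\sum_jH_j .$$
For sufficiently divisible $N$, the divisor $NA$ is the divisor of
$$\varphi=\bigl(h^{N\varepsilon}(u_1\cdots u_k)^{Nt/k}\bigr)\circ g.$$
Also $\lfloor A\rfloor=\lfloor tZ+\varepsilon D\rfloor$. Thus Lemma 3 applies, and there is an exact sequence
$$0\to\mathcal K_{t_r}\to\mathcal K_{t_{r-1}}\to K_S(-\lfloor A\rfloor)\to0 .$$
We must show that the image $\alpha_S\in H^i(S,K_S(-\lfloor A\rfloor))$ of $\alpha$ is zero.

By Serre duality on the compact Gorenstein space $S$, it suffices to show that $\alpha_S$ pairs to zero with $H^{m-1-i}(S,\mathcal O_S(\lfloor A\rfloor))$. By Lemma 3, it suffices to pair it with classes $w\in H^{m-1-i}(S,W|_S)$. Since $K_S=K_Y(S)/K_Y$, the trace map of Serre duality factors as
$$H^{m-1}(S,K_S)\to H^{m-1}\bigl(S,K_Y(*S)/K_Y\bigr)\to H^m_c(Y,K_Y)\xrightarrow{\int}\mathbb C.\tag{2}$$

Every component of $D$ outside $S$ has non-integral coefficient in $A$, so the stalks of $W$ along it are zero. Where $W$ is nonzero, its sections have poles only along $S$. Multiplication therefore defines a morphism of sheaves
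$$W\otimes_{\mathbb C}K_Y(*D)\longrightarrow K_Y(*S)/K_Y .$$
On $W\otimes_{\mathbb C}\mathcal K_{t_{r-1}}$, this is the multiplication
$$\mathcal O_S(\lfloor A\rfloor)\otimes K_S(-\lfloor A\rfloor)\to K_S$$
followed by the inclusion of $K_S$ in $K_Y(*S)/K_Y$.

Consequently, the image of $w\cup\alpha_S$ in the second group of (2) is the product of $w$ with the image of $\alpha$ in $H^i(K_Y(*D))$. That image is zero by assumption. This proves the Claim.

Now let $\alpha\in H^i(K_Y)$ satisfy $h\alpha=0$. Since $h$ acts invertibly on $K_Y(*D)$, the class $\alpha$ maps to zero in $H^i(K_Y(*D))$. The same is true of any lift of $\alpha$ to $H^i(\mathcal K_t)$. Applying the Claim repeatedly, we find that $\alpha$ comes from $H^i(\mathcal K_t)$ for every $t$.

For integers $\ell\ge0$ we have $\mathcal K_\ell=\mathfrak m_b^\ell K_Y$. So $\alpha$ vanishes in $H^i(K_Y/\mathfrak m_b^\ell K_Y)$ for every $\ell$. By Grauert's theorem on formal functions, $\alpha$ vanishes in the completion of the finite $\mathcal O_{B,b}$-module $H^i(K_Y)$. By Krull's intersection theorem, $\alpha=0$. ∎

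### 3.3. Proof of Theorem A in case (i)

We can now run Matsushita's argument. Put $g=f\rho$. The components of $g^{-1}(b)$ are in $\mathcal C$. Since $X$ has rational singularities and $\sigma^n$ trivializes $K_X$,
$$R^2g_*\mathcal O_{\tilde X}\cong R^2f_*\mathcal O_X\cong R^2f_*K_X\cong R^2g_*K_{\tilde X}.$$
By Theorem B, this sheaf is torsion-free at $b$.

The conjugate of $\tilde\sigma$ is a $\bar\partial$-closed $(0,2)$-form, so it defines a section of this sheaf. Over $B^\circ$ the sheaf is locally free and commutes with base change, so the section vanishes there. Its germ at $b$ is therefore torsion, and hence zero. In other words, the conjugate of $\tilde\sigma$ is $\bar\partial$-exact near $g^{-1}(b)$.

Let $V$ be a component of $f^{-1}(b)$. Choose a connected compact Kähler manifold $T$ with a map to $g^{-1}(b)$ whose image in $X$ is $V$. Then $\overline{\sigma_T}$ is $\bar\partial$-exact, so $\sigma_T=0$ by Hodge theory. Lemma 2 shows that $V$ is Lagrangian.

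In both cases of Theorem A, the remaining assertions follow from upper semicontinuity of fibre dimension and the fact that $X$ is Cohen–Macaulay. ∎

## 4. Polarized general fibres

Assume (ii). We may suppose $n\ge2$, since for $n=1$ the fibre components are curves and case (i) applies.

The polarization gives a Kähler metric $\omega$ on a dense open subset of $B$. We show that it degenerates along every divisor over $b$ on a suitable modification of $B$. We then translate this into the vanishing of $\sigma$ on the fibre.

### 4.1. Set-up

Take $B$ Stein. By Hironaka's flattening and resolution theorems, after shrinking $B^\circ$ there is a projective bimeromorphic map $\pi:B'\to B$ from a Kähler manifold with the following properties.

- The variation $R^1f_*\mathbb R$ is polarized over $B^\circ$, and $\pi$ is an isomorphism there.
- The complement $D=B'\setminus B^\circ$ is a simple normal crossing divisor, and $\pi^{-1}(b)$ is a union of its components.
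- All fibres over $B'$ of the main component $X'\subset X\times_BB'$ have dimension $n$.

Choose a resolution $Y\to X'$ that dominates $\tilde X$ and is an isomorphism over $B^\circ$. Writing $g:Y\to B'$, we also require $g^{-1}(D)$ to be a simple normal crossing divisor.

In local coordinates $t_1,\dots,t_n$ with $D=\{t_1\cdots t_r=0\}$, put $\tau=|t_1\cdots t_r|$ and $\partial_k=\partial/\partial t_k$. We write
$$u\preceq v\quad\text{if, locally near $D$, }\ u=O(\tau^{-\varepsilon}v)\ \text{ for every }\varepsilon>0.$$

We use the following facts about a polarized real variation of Hodge structure on $B'\setminus D$ with quasi-unipotent local monodromy. Norms are Hodge norms.

**(H1)** A holomorphic section $v$ satisfies $\|v\|\preceq\prod|t_i|^{a_i}$ if and only if it lies in the Deligne extension whose residue eigenvalues along $t_i=0$ are in $[a_i,a_i+1)$ [Sc, CKS]. These extensions are locally free, so such a bound can be checked on general discs transverse to $D$.

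**(H2)** On a punctured disc, a single-valued flat section has bounded norm near the puncture [Sc].

**(H3)** The smallest nonzero step $\mathcal F$ of the Hodge filtration is Griffiths semipositive. Its sections with $\|v\|\preceq\tau^{\delta-1}$ for some $\delta>0$ form a subbundle $\mathcal F^{\rm ext}$ of the Deligne extension with residue eigenvalues in $(-1,0]$ [Sc, CKS].

**(H4)** $R^i\pi_*(K_{B'}\otimes\mathcal F^{\rm ext})=0$ for $i>0$. This is Saito's theorem [Sa91]. For real coefficients and complex spaces, see [SZ1, §2.1] and [SZ2].

We apply these to $R^1f_*\mathbb R$, its dual and its exterior powers. Their local monodromy is quasi-unipotent by Borel's lemma, since they have an integral lattice.

From now on $\mathcal F=f_*\Omega^1_{X/B}$ on $B^\circ$. For a vector field $v$ on $B^\circ$, let $\alpha_v$ be the relative 1-form obtained by contracting $\sigma$ with local lifts of $v$. The map $v\mapsto\alpha_v$ identifies $T_{B^\circ}$ with $\mathcal F$.

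Let $\omega$ be the $(1,1)$-form of the metric $\|v\|=\|\alpha_v\|$. This is the special Kähler metric of [DM, Fr]. We give 1-forms on $B^\circ$ the dual norm.

### 4.2. Periods in a possibly non-Kähler degeneration

**Lemma 4.** *Let $M\to\Delta$ be a proper map from a manifold to a disc with coordinate $t$. Suppose that it is a smooth family of tori with polarized $H^1$ over $\Delta^*$, and that the central fibre $M_0=\sum_{i\ge1} m_iM_i$ has simple normal crossings. Let $\alpha\ne0$ be a meromorphic section of $\Omega^1_{M/\Delta}(\log M_0)$ with poles only along $M_0$. Put*
$$\mu(\alpha)=\min_i\frac{\operatorname{ord}_{M_i}\alpha}{m_i}.$$
*Then, for some $C>0$ and all small $t\neq0$,*
$$C^{-1}|t|^{\mu(\alpha)}\le\|\alpha(t)\|\preceq|t|^{\mu(\alpha)}.$$

*Proof.* Make a base change $t=s^N$, with $N$ divisible by all $m_i$. Normalize, and then resolve so that the central fibre again has simple normal crossings.

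On the normalization, $\alpha'=s^{-N\mu(\alpha)}\alpha$ is a section of the pull-back of $\Omega^1_{M/\Delta}(\log M_0)$ with no polar divisor. Hence $\alpha'$ is a holomorphic relative logarithmic form on the resolution. It is relatively closed, because holomorphic forms on tori are closed.

The relative logarithmic de Rham cohomology is the Deligne extension with residue eigenvalues in $[0,1)$ [St76, (2.18), (2.20)]. The proof of this consists of a local computation and Grauert's theorems on proper maps, and uses no Kähler hypothesis. By (H1), $\|\alpha'\|\preceq1$. This is the upper bound.

Take a component $M_i$ attaining the minimum. At its general point $t=x^{m_i}$ for a coordinate $x$, and on the normalization $x=\zeta s^{N/m_i}$ for a root of unity $\zeta$. So a component $M'$ of the new central fibre that dominates $M_i$ and comes from the normalization has multiplicity one. Moreover, $\alpha'$ restricts to a nonzero closed logarithmic 1-form on $M'$.

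This form has a nonzero period on some loop $\gamma\subset M'$ avoiding the other components. Otherwise its residues would vanish, and it would be an exact holomorphic form on a compact manifold, hence zero.

The family is a submersion along $\gamma$. So $\gamma$ moves to a monodromy-invariant cycle $\gamma_s$ in the nearby fibres, and $\int_{\gamma_s}\alpha'$ has a nonzero limit. By (H2), $\|\gamma_s\|$ is bounded. Therefore $\|\alpha'\|$ is bounded away from zero. ∎

Near a general point of a component of $D$, take coordinates $(t,c)=(t,c_2,\dots,c_n)$ with $D=\{t=0\}$. By generic smoothness, $g$ has the local form
$$(x_0,\dots,x_n,c)\longmapsto\Bigl(\prod x_i^{m_i},\,c\Bigr)\tag{3}$$
at each point above it. Lemma 4 therefore applies to the discs $c=\text{const}$.

The field $\partial/\partial c_j$ has holomorphic local lifts, and $\sigma_Y$ is holomorphic. Hence $\mu(\alpha_{\partial/\partial c_j})\ge0$. The field $t\,\partial/\partial t$ lifts to $m_i^{-1}x_i\,\partial/\partial x_i$ for any $i$ with $m_i>0$. Hence $\mu(\alpha_{t\partial/\partial t})\ge1/\max m_i$.

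By Lemma 4 and (H1), near every point of $D$ there is a $\delta>0$ such that
$$\|\partial_k\|\preceq|t_k|^{\delta-1}\quad(k\le r),\qquad\|\partial_k\|\preceq1\quad(k>r).\tag{4}$$

### 4.3. A vanishing theorem on the base

Since $\Omega^1_{B^\circ}=\mathcal F^\vee=K_{B^\circ}\otimes\Lambda^{n-1}\mathcal F$, the cotangent bundle has two locally free extensions to $B'$:
$$G=(\mathcal F^{\rm ext})^\vee,\qquad G_+=K_{B'}\otimes(\Lambda^{n-1}\mathcal F)^{\rm ext}.$$
By (H1) and (H3), a holomorphic 1-form $\beta$ defined off $D$ satisfies
$$\beta\in G\iff\|\beta\|\preceq1,$$
$$\beta\in G_+\iff\|\beta\|\,\|\partial_1\wedge\dots\wedge\partial_n\|\preceq\tau^{\delta'-1}\ \text{ for some }\delta'>0.$$
So (4) gives
$$G\subset\Omega^1_{B'}\qquad\text{and}\qquad G\subset G_+ .$$
For a section $\beta$ of $G_+$, the form $i\beta\wedge\bar\beta\wedge\omega^{n-1}$ is locally integrable on $B'$.

The next lemma uses the nondegeneracy of $\sigma$ along singular fibres.

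**Lemma 5.** *Let $O\subset B$ be open, and let $\beta$ be a holomorphic 1-form on $O_{\rm reg}$. Then $\|\beta\|$ is bounded near every point of $O$.*

*Proof.* First work near a general point of a prime divisor $P\subset B\setminus B^\circ$. There $B$ is smooth, $\pi$ is an isomorphism, and (3) holds.

Define a holomorphic vector field $\xi$ on $X_{\rm reg}$ by $\iota_\xi\sigma=f^*\beta$. It is tangent to the fibres, and $\alpha_v(\xi)=-\beta(v)$.

Some prime divisor of $X$ dominates $P$. Since $X$ is normal, $X$ is smooth and $Y\to X$ is an isomorphism at its general point. For general $c$, the corresponding disc family contains such a point. There $t=x_0^{m_0}$, and $\xi$ is a holomorphic combination of $\partial/\partial x_1,\dots,\partial/\partial x_n$.

Let $v$ belong to a local frame of $\mathcal F^{\rm ext}=G^\vee$. It is a meromorphic vector field on $B'$, because $G\subset\Omega^1_{B'}$. Evaluating $\alpha_v(\xi)$ near the point just described and applying Lemma 4, we get
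$$|\beta(v)|\le C_1|t|^{\mu(\alpha_v)}\le C_2\|v\|\preceq|t|^{\delta'-1}$$
on a general transverse disc, for some $\delta'>0$. Hence $\beta(v)$ extends holomorphically across $P$. This shows that $\beta\in G$, so $\|\beta\|\preceq1$.

By (H3), $\log\|\beta\|$ is plurisubharmonic on $O\cap B^\circ$. Apply the maximum principle to $\log\|\beta\|+\varepsilon\log|t|$ on the transverse discs, and let $\varepsilon\to0$. We find that $\log\|\beta\|$ is bounded above near the general point of $P$.

Thus $\log\|\beta\|$ extends plurisubharmonically to the complement of an analytic subset of codimension at least two in $O$. By the Grauert–Remmert extension theorem [GR], it extends to the normal space $O$. In particular it is locally bounded above. ∎

**Proposition 6.** $H^1(B',G)=0$.

*Proof.* We first show that $\pi_*G=\pi_*G_+$. Apply Lemma 5 to the differentials of local coordinates. It shows that near each point of $B_{\rm reg}$, the form $\omega$ dominates a positive multiple of the Euclidean metric. A section of $\pi_*G_+$ therefore has locally square integrable coefficients on $B_{\rm reg}$, so it extends holomorphically to $B_{\rm reg}$. By Lemma 5 again, its norm is locally bounded on $B$. Hence it lies in $\pi_*G$.

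We now use a splitting argument in the style of Kovács [Kv] and Kollár [Ko13, §2.5]. By (H4), $R\pi_*G_+=\pi_*G_+$. So the composite
$$\pi_*G\to R\pi_*G\to R\pi_*G_+=\pi_*G$$
is the identity. Thus $R\pi_*G\cong\pi_*G\oplus\mathcal N$, where the cohomology sheaves of $\mathcal N$ are coherent and supported on $B\setminus B^\circ$.

Let $\mathbb D$ denote Grothendieck duality on $B$. By duality for proper maps [RRV] and (H4),
$$\mathbb D(R\pi_*G)\cong R\pi_*(K_{B'}\otimes\mathcal F^{\rm ext})[n]=\pi_*(K_{B'}\otimes\mathcal F^{\rm ext})[n].$$
This is a shift of a torsion-free sheaf. Its direct summand $\mathbb D\mathcal N$ has nowhere dense support and must therefore vanish. Hence $\mathcal N=0$ and $R^1\pi_*G=0$. Since $B$ is Stein, $H^1(B',G)=0$. ∎

### 4.4. The metric degenerates over $b$

**Lemma 7.** *The form $\omega$ is locally integrable on $B'$. For every smooth, closed, compactly supported $(n-1,n-1)$-form $\psi$ on $B'$,*
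$$\int\omega\wedge\psi=0.$$

*Proof.* Regard $\omega=\sum\beta_k\wedge d\bar t_k$ as a $(0,1)$-form with values in $G$ on $B^\circ$. Up to a constant factor, $\|\beta_k\|=\|\partial_k\|$. By (H3), after decreasing $\delta$, the coefficients of $\beta_k$ in a local frame of $G$ are $\preceq\tau^{\delta-1}\|\partial_k\|$. By (4) they are locally integrable. So $\omega$ defines a $G$-valued current on $B'$.

On $B^\circ$ the form $\omega$ is closed. Indeed, let $\theta$ be the cohomology-valued 1-form $v\mapsto[\alpha_v]$. It is closed for the Gauss–Manin connection because $d\sigma=0$. The form $\omega$ is a constant multiple of $Q(\theta\wedge\bar\theta)$, where $Q$ is the flat polarization.

To check that the $G$-valued current is $\bar\partial$-closed across $D$, multiply it by $\prod_{i\le r}\lambda(|t_i|/\epsilon)$. Here $\lambda$ is smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

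Differentiating the $i$-th factor gives a term $O(\epsilon^{-1})\,d\bar t_i$, supported on $\epsilon\le|t_i|\le2\epsilon$. Only the terms $\beta_k\wedge d\bar t_k$ with $k\ne i$ survive the wedge product. By (4), their coefficients are bounded by $|t_i|^{\delta/2-1}$ times an integrable function of the other variables. The error is therefore $O(\epsilon^{\delta/2})$ in $L^1_{\rm loc}$, and the current is $\bar\partial$-closed.

By Proposition 6 it is $\bar\partial$-exact. Applying $G\to\Omega^1_{B'}$, we see that $\omega$ is a locally integrable, $\bar\partial$-exact $(1,1)$-current. ∎

**Lemma 8.** *Let $E$ be a component of $\pi^{-1}(b)$, and take coordinates $(t,c)$ at a general point of $E$ as in (3). Then each $\alpha_{\partial/\partial c_j}$ vanishes, as a relative logarithmic form, along every component of $g^{-1}(E)$ over this chart.*

*Proof.* Suppose that this fails for some $j$. Then $\mu(\alpha_{\partial/\partial c_j})=0$ on the discs $c=\text{const}$, for $c$ in a nonempty open set. Fix a small polydisc $\Pi=\{|t|<t_0\}\times\Pi'$, with $\Pi'$ in that open set. By Lemma 4,
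$$q(c):=\inf_{0<|t|<t_0}\|\partial/\partial c_j\|^2(t,c)>0\qquad\text{for all }c\in\Pi'.$$

Let $s$ be the canonical section of $\mathcal O(E)$. The divisor $E$ is compact, so we can choose a Hermitian metric with $|s|=|t|$ on $\Pi$ and $|s|=1$ outside a compact set. Put $u=\log|s|^2$, and let $\Theta$ be the smooth closed form equal to $-i\partial\bar\partial u$ off $E$.

Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. For large $R$ put
$$\psi_R=\bigl(1-\chi(u+R)\bigr)\Theta+\chi'(u+R)\,i\partial u\wedge\bar\partial u .$$
This form is smooth and compactly supported. It is closed, since it equals $\Theta+i\partial\bar\partial\,\Phi(u+R)$, where $\Phi'=\chi$.

Let $\kappa$ be a Kähler form on $B'$. Lemma 7 gives
$$\int\omega\wedge\psi_R\wedge\kappa^{n-2}=0.$$
As $R\to\infty$, the contribution of the first term of $\psi_R$ tends to zero by dominated convergence. The second term gives a nonnegative integrand. Its integral over $\Pi$ is at least a fixed positive constant times
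$$\int_{\Pi'}q(c)\int_{|t|<t_0}\chi'(\log|t|^2+R)\,\frac{i\,dt\wedge d\bar t}{|t|^2}\;dV(c)=2\pi\int_{\Pi'}q(c)\,dV(c).$$
This is positive and independent of $R$, a contradiction. ∎

### 4.5. Proof of Theorem A in case (ii)

Let $V$ be a component of $f^{-1}(b)$. The preimage of $f^{-1}(b)$ in $X'$ is the preimage of the divisor $\pi^{-1}(b)$. It therefore has pure dimension $2n-1$, and one of its components $\Gamma$ maps onto $V$. Since the fibres of $X'\to B'$ have dimension $n$, the component $\Gamma$ maps onto a component $E$ of $\pi^{-1}(b)$.

Let $T\subset Y$ be a component of $g^{-1}(E)$ mapping onto $\Gamma$. It is a compact manifold, and $T\to\Gamma\subset X\times E$ is generically finite.

Let $y\in T$ be general, and let $L\subset T_yT$ be the tangent space to the fibre of $T\to E$. Then $\dim L=n$, and $L$ injects into the Zariski tangent space of $X$.

In the coordinates (3) at $y$ we have $T=\{x_0=0\}$, and $L$ is spanned by $\partial/\partial x_1,\dots,\partial/\partial x_n$. The nearby smooth fibres are Lagrangian, so $\sigma_Y(L,L)=0$ by continuity. By Lemma 8, $\sigma_Y(\partial/\partial c_j,L)=0$ for all $j$. Hence
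$$\sigma_Y(L,T_yT)=0.$$

Let $\tilde y\in\tilde X$ be the image of $y$, and let $\tilde L\subset\tilde T\subset T_{\tilde y}\tilde X$ be the images of $L$ and $T_yT$. By (1), $\tilde L$ injects into $T_{\tilde y}\tilde X/\ker\tilde\sigma_{\tilde y}$ as an isotropic subspace of dimension $n$. So $\tilde\sigma_{\tilde y}$ is nondegenerate and $\tilde L^\perp=\tilde L$.

Since $\tilde T\subset\tilde L^\perp$, we get $\tilde T=\tilde L$. Thus $\sigma_T=0$, and $V$ is Lagrangian by Lemma 2. ∎

## 5. Examples

Both examples use the following standard construction. Let $M$ be a complex manifold of dimension $n$ with $2n$ closed holomorphic 1-forms that are linearly independent over $\mathbb R$ at every point. They span a family of lattices $\Lambda\subset T^*M$. Translation by a closed 1-form preserves the canonical symplectic form. So $T^*M/\Lambda\to M$ is a smooth proper Lagrangian fibration.

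### 5.1. Proof of Theorem C

The construction is modelled on the quaternionic families of tori of Blanchard and Atiyah [At].

Let $C$ be a curve of genus two, with a basis $\eta_1,\eta_2$ of holomorphic 1-forms. These have no common zero. Let $M$ be the total space of the tangent bundle of $C$. Each $\eta_j$ gives both a pulled-back 1-form $\eta_j$ on $M$ and a fibrewise linear function $u_j$ on $M$.

For $(a_1,a_2)\in\mathbb C^2$, put
$$\lambda_{a_1,a_2}=a_1\eta_1+a_2\eta_2+\bar a_1\,du_2-\bar a_2\,du_1 .$$
This is a closed holomorphic 1-form on $M$, depending $\mathbb R$-linearly on $(a_1,a_2)$.

In local coordinates $(z,v)$, write $\eta_j=e_j(z)\,dz$ and $u_j=e_j(z)v$. Along the zero section,
$$\lambda_{a_1,a_2}=(a_1e_1+a_2e_2)\,dz+(\bar a_1e_2-\bar a_2e_1)\,dv .$$
The coefficients satisfy
$$|a_1e_1+a_2e_2|^2+|\bar a_1e_2-\bar a_2e_1|^2=(|a_1|^2+|a_2|^2)(|e_1|^2+|e_2|^2).$$
So $(a_1,a_2)\mapsto\lambda_{a_1,a_2}(p)$ is an $\mathbb R$-isomorphism onto $T_p^*M$ for all $p$ in a connected neighbourhood $M_0$ of the zero section.

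Taking $a_1,a_2\in\mathbb Z[i]$ gives a family of lattices $\Lambda$, and a Lagrangian fibration
$$X=T^*M_0/\Lambda\longrightarrow M_0 .$$

The zero section has self-intersection $-2$. By Grauert's criterion it can be contracted, by a proper map $\pi:M_0\to B$, to a point $b$ of a normal surface. The composite $f:X\to B$ is proper, has connected fibres, and is a Lagrangian torus fibration away from $b$. Its fibre over $b$ is a family of two-dimensional tori over $C$, so it has dimension three.

The sheaf $R^1\pi_*\mathcal O_{M_0}$ is supported at $b$ and surjects onto $H^1(C,\mathcal O_C)\ne0$. By the Leray spectral sequence it injects into $R^1f_*\mathcal O_X\cong R^1f_*K_X$, which therefore has torsion.

For $n>2$, take the product with $n-2$ copies of $\mathbb C\times(\mathbb C/\mathbb Z[i])\to\mathbb C$. ∎

### 5.2. Condition (i) does not give a local Kähler model

On a small ball around $0\in\mathbb C^2$, let $\Lambda$ be spanned by the differentials of
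$$a_1=z_1,\quad a_2=z_2,\quad a_3=iz_1+z_1^2+z_2^3,\quad a_4=iz_2+z_2^2+z_1^3 .$$
The fibre over $0$ is $(\mathbb C/\mathbb Z[i])^2$, so (i) holds there.

A polarization over any nonempty open set would give a nontrivial constant linear relation among the six forms $da_j\wedge da_k$, by the first Riemann bilinear relation. Up to sign, their coefficients with respect to $dz_1\wedge dz_2$ are
$$1,\quad i+2z_1,\quad i+2z_2,\quad 3z_1^2,\quad 3z_2^2,\quad (i+2z_1)(i+2z_2)-9z_1^2z_2^2 .$$
These are linearly independent. So (ii) fails over every neighbourhood of $0$, and no neighbourhood of the fibre is bimeromorphic to a Kähler manifold. Taking products with Kähler Lagrangian fibrations gives examples with the same properties in which the fibre is singular.
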